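\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\BC}{\mathbb C}
\newcommand{\BD}{\mathbb D}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\bp}{\mathbf p}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ap}[1]{\langle #1\rangle}
\newcommand{\hy}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
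\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Spherical Functions of $\Sp_{4n}(\F_q)/\Sp_{2n}(\F_{q^2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C33, Secondary 43A90, 05E05}
\keywords{Finite symmetric spaces, Spherical functions, Hall modules, Macdonald functions}

\begin{document}
\begin{abstract}
For all $n$ and all odd $q$, we compute the spherical function of every irreducible representation of $\Sp_{4n}(\F_q)$ with a nonzero $\Sp_{2n}(\F_{q^2})$-invariant vector, on every double coset. The bi-invariant functions form a Fock space of bosons and two fermion fields. In this space the unipotent cuspidal representations give products of fermions, the other unipotent representations give generalized Macdonald functions of level two, and the remaining representations contribute Macdonald functions with parameters $(t^2,t)$. This refines and extends Zhang's list of the unipotent representations with an invariant vector.
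\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a symmetric subgroup of a finite reductive group $G$. An irreducible complex representation $\pi$ of $G$ is \emph{distinguished} if $\pi^H\ne0$. Put
$$\omega_\pi(g)=|H|^{-1}\sum_{h\in H}\tr\pi(gh).$$
The value $\omega_\pi(1)$ is $\dim\pi^H$. When it is one, $\omega_\pi$ is the matrix coefficient of the invariant line, the \emph{spherical function} of $\pi$. Thus finding the distinguished representations means computing the functions $\omega_\pi$ at one point, whereas harmonic analysis on $G/H$ requires all their values.

The basic tool for the first problem is Lusztig's formula \cite{Lu90} for Deligne--Lusztig characters. Recent necessary conditions for distinction are in \cite{Da}. Less is known about the second problem. It was solved for $\GL_{2n}/\Sp_{2n}$ by Bannai, Kawanaka and Song \cite{BKS}, whose result He \cite{He} recast as a characteristic map, and for $\GL_n(\F_{q^2})/\GL_n(\F_q)$ by Henderson \cite{Hen}.

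Throughout this paper $q$ is odd, $G=\Sp_{4n}(\F_q)$ and $H=\Sp_{2n}(\F_{q^2})$. Zhang \cite{Zh} showed that $\dim\pi^H\le1$, and his main theorem lists the distinguished unipotent representations. We determine $\omega_\pi(g)$ for all $\pi$ and all $g$. For $n=1$ the space $G/H$ is a quadric, studied in \cite{BHS}. We know of no earlier determination for $n\ge2$.

Let $\Theta$ be the direct limit, under the norm maps, of the character groups of the $\F_{q^r}^\times$, and let $\chi\in\Theta$ be the quadratic character. The letter $y$ denotes an orbit in $\Theta$ under $\theta\mapsto\theta^q$ and $\theta\mapsto\theta^{-1}$. Its degree $e=e(y)$ is the least $e\ge1$ with $\theta^{q^e}=\theta^{\pm1}$. An orbit $y\neq1,\chi$ is \emph{linear} or \emph{unitary} according as the sign is $+$ or $-$. Set
$$t_y=q^{-e}\ \ (y\text{ linear}),\qquad t_y=-q^{-e}\ \ (y\text{ unitary}),\qquad t_\chi=0.$$
A \emph{label} $\bl=(m,\alpha,\beta,(\lambda_y)_{y\ne1})$ consists of an even integer $m$ and partitions with
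$$m(m+1)/2+|\alpha|+|\beta|+\sum_{y\ne1}e(y)|\lambda_y|=n.$$
Section~\ref{s:labels} attaches to it an irreducible representation $\pi_\bl$ of $G$.

Let $\CV=\bigoplus_{n\ge0}\BC[H\backslash G/H]$, and let $\one$ be the function $1$ for $n=0$. In Section~\ref{s:fock} we make $\CV$ a Fock space with vacuum $\one$. There are bosons $p_k(x)$, $k\ge1$, for each closed point $x$ of the affine line over $\F_q$. There are also two families of fermions $\phi^+_j,\phi^-_j$, $j\in\BZ$, which commute with each other and with the bosons, and satisfy
$$\phi^\pm_i\phi^\pm_j+\phi^\pm_j\phi^\pm_i=(q^j+q^{-j})\delta_{i+j,0}.$$
For $c\in\F_{q^d}$ lying over $x$ write $p_d[c]=p_{d/\deg x}(x)$. Define
\begin{gather*}
\bp_{y,k}=\sum_{c\in\F_Q}L_{\theta,Q}(c)\,p_{ek}[c]\qquad(\theta\in y,\ Q=q^{ek}),\\
a_k=\bp_{1,k}=\sum_{c\in\F_{q^k}}p_k[c],\qquad
b_k=\sum_{j\in\BZ}\frac{(\phi^+_j+\phi^-_j)(\phi^+_{k-j}+\phi^-_{k-j})}{2(q^j+q^{-j})},\\
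\Phi_m=(\phi^+_d+(-1)^d\phi^-_d)\cdots(\phi_2^++\phi_2^-)(\phi^+_1-\phi^-_1)\one,\qquad d=\max(m,-m-1).
\end{gather*}
Here $L_{\theta,Q}$ is the one-variable character sum \eqref{e:L}. Let $P_\lambda(z_k;t^2,t)$ be the Macdonald function with the $k$-th power sum replaced by $z_k$. Let $P_{\alpha,\beta}(z_k,z'_k;u)$ be the generalized Macdonald function of \cite{AFH} with parameters $(q^2,q)$; its definition is recalled in Section~\ref{s:gm}.

\begin{thm}\label{t:main}
The distinguished representations of $G$ are the $\pi_\bl$. The spherical function of $\pi_\bl$ is $\Omega_\bl/\Omega_\bl(1)$, where
$$\Omega_\bl=\prod_{y\ne1}P_{\lambda_y}\bigl((1+t_y^k)\bp_{y,k};t_y^2,t_y\bigr)\;
P_{\alpha,\beta}\bigl(a_k+b_k,\,q^{-k}a_k-b_k;\,-q^{2m+1}\bigr)\,\Phi_m .$$
\end{thm}

The value of $\Omega_\bl$ on a double coset is its scalar product with a vector which Theorem~\ref{t:fock} writes as an explicit product of vertex operators applied to $\one$. Every value is therefore obtained from the commutation relations alone.

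\begin{cor}
Suppose $n=m(m+1)/2$ with $m$ even. The spherical function of the unipotent cuspidal representation of $G$ is $\Phi_m/\Phi_m(1)$.
\end{cor}

The list of representations follows rather directly from \cite{Lu90,Zh}; the substance of the theorem is the formula. Our strategy is modelled on Green's theory for $\GL_n$ \cite[Ch.~IV]{Mac}. The bosons come from induction on symmetric spaces \cite{Gr}, in the form of a Hall module \cite{Yo,SVP}, and the vertex operators are analogues of Jing's \cite{Ji}. At the points $x=\pm1$ one meets hermitian forms over a quaternion division algebra, for which Hironaka \cite{Hi} found that Hall--Littlewood polynomials no longer suffice. This is where the fermions arise. The sum of the transvections then becomes a generalized Macdonald operator.

Section~\ref{s:dist} constructs the distinguished representations, and Section~\ref{s:fock} describes $\CV$. Section~\ref{s:series} sorts the bosons by Lusztig series. Section~\ref{s:sph} proves Theorem~\ref{t:main} and gives examples.

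\medskip\noindent{\bf Notation.}
For a partition $\lambda$, we write $\lambda'$ for its transpose and $2\lambda$ for the partition with doubled parts. Partitions are ordered by dominance, and a single row labels a trivial character. The signs $\times,\rtimes$ denote Harish-Chandra induction. The \emph{mass} of a groupoid is $\sum1/|\Aut|$. Fix a nonsquare $\tau\in\F_q$. We identify $G/H$ with the set $X$ of self-adjoint operators $J$ on the symplectic space $V=\F_q^{4n}$ with $J^2=\tau$.

\section{Distinguished Representations of the Symplectic Group}\label{s:dist}

\subsection{Labels}\label{s:labels}
A geometric Lusztig series of $\GL_N(\F_q)$ or $\Sp_{2N}(\F_q)$ is given by a multiset of $N$ elements of $\Theta$, each taken up to inversion in the second case. We call it the \emph{weight} of the representations in the series, and identify $y$ with the multiset $\{\theta^{\pm q^i}:0\le i<e\}$ of size $2e$. Weights add under Harish-Chandra induction.

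Let $\rho(m,\alpha,\beta)$ be the unipotent representation whose symbol has as rows $\beta$-sets of $2\alpha$ and $2\beta$, the first having $2m+1$ more entries than the second. It is a representation of $\Sp_{4k_1}(\F_q)$ with $k_1=m(m+1)/2+|\alpha|+|\beta|$. It lies in the Harish-Chandra series of the cuspidal representation $\rho(m,\emptyset,\emptyset)$ \cite[\S13.8]{Ca}.

Given $\bl$, put $k_y=|\lambda_y|$ for $y\ne1$. Choose $s\in\SO_{4n+1}(\F_q)$ of weight $\sum k_yy$ with connected centralizer
$$\SO_{4k_1+1}(q)\times\SO^+_{4k_\chi}(q)\times\prod_{y\text{ linear}}\GL_{2k_y}(q^{e(y)})\times\prod_{y\text{ unitary}}\mathrm U_{2k_y}(q^{e(y)}).$$
Take on these factors the symbol of $\rho(m,\alpha,\beta)$, either degenerate character $(\lambda_\chi,\lambda_\chi)$, and the unipotent characters $2\lambda_y$. Jordan decomposition gives an irreducible representation $\pi_\bl$, independent of the choice. We use that Jordan decomposition commutes with Harish-Chandra induction in the similitude group \cite[\S\S2.6, 4.7]{GM}, from which the $\pi_\bl$ are obtained by restriction.

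\begin{lm}[Zhang]\label{l:zh}
The distinguished unipotent representations are the $\rho(m,\alpha,\beta)$. They can be partitioned into sets, called cells, whose sums are uniform.
\end{lm}
\begin{proof}
We translate \cite[Theorem 1.2]{Zh}. Write the entries of a symbol as $z_0\le\dots\le z_{2r}$. By the Fourier matrix of \cite{Lu81}, Zhang's cells consist of the symbols in which $z_0$ is even, every $z_{2i}-z_{2i-1}$ is odd, and $z_{2i},z_{2i+1}$ lie in the same row exactly when their difference is odd.\footnote{In the examples for $\Sp_{12}$ in \cite{Zh}, the constituents $\binom{0,2}{5}$ and $\binom{0,3,4}{1,2}$ should accordingly read $\binom{2,5}{0}$ and $\binom{0,1,4}{2,3}$.} Reading the entries two at a time, we see that this holds exactly when each row alternates in parity, beginning with an even entry. Equivalently, both partitions have only even parts.
\end{proof}

\subsection{Lusztig's Formula}
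Let $T$ be a rational maximal torus with a character $\vartheta$ of $T(\F_q)$. If $J\in X$ normalizes $T$, it permutes the weight lines. It sends none to its opposite, since $\ap{Jv,v}=0$, and hence its centralizer $T_J$ in $T$ is connected. In this situation \cite[Theorem 3.3]{Lu90} reads
\begin{equation}\label{e:lus}
\ap{R_T^\vartheta,\Ind_H^G1}=\sum_J(-1)^{\rk T+\rk Z(T_J)} .
\end{equation}
Here $\rk$ is the $\F_q$-rank, $Z$ denotes the centralizer, and $J$ runs over the $T(\F_q)$-orbits of such elements with $\vartheta$ trivial on $T_J(\F_q)$.

\begin{pro}\label{p:exist}
Every $\pi_\bl$ is distinguished.
\end{pro}
\begin{proof}
Write $T(\F_q)=\prod T_i$ with $T_i$ cyclic of order $q^{l_i}-\epsilon_i$. An orbit in \eqref{e:lus} is given by a rational involution of the weight lines and a Frobenius-equivariant choice of eigenvalues $\pm\sqrt\tau$ on the fixed pairs of opposite lines; compare \cite[\S3]{Zh}. So \eqref{e:lus} is a sum, over the ways of pairing off some of the $T_i$, of a product of the following factors.

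A pair must have equal $(l_i,\epsilon_i)$. Its centralizer is of type $\GL_2$ or $\mathrm U_2$, and it gives $\epsilon_i$ times the number of the $2l_i$ identifications $T_i\cong T_j$ taking $\vartheta_i$ to $\vartheta_j^{-1}$. An unpaired $T_i$ must have $l_i$ even, and gives
$$2[\vartheta_i=1]+[\epsilon_i=1]\bigl([\vartheta_i^{q^{l_i/2}}=\vartheta_i]-[\vartheta_i^{q^{l_i/2}}=\vartheta_i^{-1}]\bigr).$$
The brackets are indicator functions, and the three terms come from centralizers of type $T_i$, $\mathrm U_2$ and $\GL_2$.

Index the tori of the connected centralizer of $s$ by elements $(w_y)$ of its Weyl group. The sum then factors over $y$.
\begin{itemize}
\item For linear $y$, two $j$-cycles give $j$ and a single even cycle gives $1$. As $\sum s_{2\lambda}=\exp\sum(p_j^2+p_{2j})/2j$, the factor is the sum of the characters $2\lambda$ at $w_y$.
\item For unitary $y$, these contributions are multiplied by $(-1)^j$ and $(-1)^{j/2}$. The factor is multiplied by $(-1)^{k_y}$.
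\item For $y=\chi$, a pair gives $2j\epsilon_i$ and a single cycle gives $0$. By Cauchy's identity the factor is the sum of the hyperoctahedral characters $(\lambda,\lambda)$.
\item For $y=1$, the factor is \eqref{e:lus} for $\Sp_{4k_1}$.
\end{itemize}
Fix the $\lambda_y$ and let $\rho(m,\alpha,\beta)$ run through a cell. The sum of the $\pi_\bl$ is uniform, and by the above its scalar product with $\Ind_H^G1$ is the size of the cell. Multiplicity one finishes the proof.
\end{proof}

\section{The Fock Space of Double Cosets}\label{s:fock}

\subsection{Double Cosets $H\backslash G/H$}
Let $A=\F_q\ap{J,J'}/(J^2-\tau,J'^2-\tau)$. The pair $(J,gJg^{-1})$ makes $V$ a symplectic $A$-module $M_g$, and the double cosets are the isometry classes of such modules.

The element $c=(JJ'+J'J)/2\tau$ is central, and $A$ is a quaternion order over $\F_q[c]$ with basis $1,J,J',JJ'$. Its conjugation is given by $\bar J=-J$, $\bar J'=-J'$. The element $\Pi=J'-cJ$ anticommutes with $J$ and has square $\tau(1-c^2)$. For $a\in\BD=A\otimes\F_q(c)$, let $\res a$ be the coefficient of $c^{-1}JJ'$ in its expansion at infinity. The $JJ'$-coordinate of a product is a perfect pairing on $A$. Hence
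$$\res(a\,h(v,v'))=\ap{av,v'}\qquad(a\in A)$$
defines a form $h$ with values in $\BD/A$. This identifies symplectic forms with nondegenerate hermitian forms, $h(av,bv')=a\,h(v,v')\bar b$.

A module is the orthogonal sum of its parts at the closed points $x$ of $\operatorname{Spec}\F_q[c]$. Until Section~\ref{s:trans} we mostly work at one $x$. Let $F$ be the completion of $\F_q(c)$, with uniformizer $\varpi$ and residue field of order $Q$, and let $O\subset\BD_x$ be the completions of $A\subset\BD$. If $x\ne\pm1$, then $O$ is a ring of $2\times2$ matrices. If $x=\pm1$, it is the maximal order of a division algebra, with uniformizer $\Pi$. In both cases the simple module has $Q^2$ elements. We write $\ell$ for length.

\begin{lm}\label{l:class}
A finite hermitian $O$-module is an orthogonal sum of modules $\ap j=O/\varpi^j$ with $h(1,1)=\varpi^{-j}$ and, if $x=\pm1$, hyperbolic modules $\hy j=(O/\Pi^{2j+1})^2$. Its isometry class is determined by the underlying module.
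\end{lm}
\begin{proof}
For $x\ne\pm1$ this is Morita equivalent to the classification of alternating forms. For $x=\pm1$ we argue as in \cite{Ja}. If $M$ has exponent $\Pi^r$, the leading term of $h$ is a nonzero form on $M/\Pi M$, hermitian over $\F_{q^2}$ for even $r$ and alternating for odd $r$. So a line or a hyperbolic plane splits off. Finally, the reduced norm is surjective on units.
\end{proof}

In particular $(J,J')$ and $(J',J)$ are conjugate, so all spherical functions are real. The identity coset is $\hy0^{\oplus n}$ at $x=1$.

\begin{cor}\label{c:count}
The $\pi_\bl$ are all the distinguished representations.
\end{cor}
\begin{proof}
By Lemma~\ref{l:class}, the double cosets have generating series $\prod_k(1+z^k)^2/(1-qz^k)$. By Gauss's identity, the triples $(m,\alpha,\beta)$ have series
\begin{equation}\label{e:unipcount}
\sum_{d\ge0}z^{d(d+1)/2}\prod_k(1-z^k)^{-2}=\prod_k\frac{(1+z^k)^2}{1-z^k}.
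\end{equation}
Up to inversion there are $q^d$ characters with $\theta^{q^d}=\theta^{\pm1}$, so there are as many orbits $y$ as closed points of each degree. Thus labels and double cosets are equal in number.
\end{proof}

\subsection{Hall Operators}
Let $\CH$ be the Hall algebra of finite $A$-modules, graded by half the dimension. Its product and its action on $\CV$ are
$$(ab)(N)=\sum_{N'\subset N}a(N')b(N/N'),\qquad (af)(M)=\sum_{N\subset N^\perp\subset M}a(N)f(N^\perp/N).$$
Both spaces carry the form $(f,g)=\sum_M f(M)g(M)/|\Aut M|$, and $*$ denotes adjoints. Let $[M]=|\Aut M|\,\delta_M$, so that $f(M)=(f,[M])$. We have $\CH=\bigotimes\CH_x$ and $\CV=\bigotimes\CV_x$.

The algebra $\CH_x$ is the classical Hall algebra with parameter $R=Q$ for $x\ne\pm1$ and $R=q^2$ for $x=\pm1$ \cite[Ch.~II--IV]{Mac}. (The counts of submodules and automorphisms are the same for the noncommutative valuation ring $O$.) Define $p_k=p_k(x)$ by
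$$Z(u)=\sum_Nu^{\ell(N)}\delta_N=\exp\sum_{k\geq1}p_ku^k/k .$$
The $p_k$ are free commuting generators. They are primitive for the Hopf coproduct adjoint to the product, and $(p_k,p_k)=k/(R^k-1)$. Their values are the Green polynomials of a Coxeter torus. The series $Z(u)^{-1}$ is supported on semisimple modules, with value $(-u)^kR^{k(k-1)/2}$ in length $k$.

\begin{lm}\label{l:heis}
On $\CV_x$ we have $[p_k^*,p_l]=\delta_{kl}\,k\,(1+Q^{-k})/(R^k-1)$.
\end{lm}
\begin{proof}
We follow the pattern of Green's formula for Hall algebras. The number $(Z(u)f,Z(v)g)$ is a weighted mass of triples $(M,N_1,N_2)$ with $N_i$ isotropic. Put $M_i=N_i^\perp/N_i$. Let $N_2'\subset M_1$ and $N_1'\subset M_2$ be the images of $N_2\cap N_1^\perp$ and $N_1\cap N_2^\perp$. Send the triple to
$$N_0=N_1\cap N_2,\qquad N_3=N_1/(N_1\cap N_2^\perp),\qquad (M_1,N_2',M_2,N_1',\iota),$$
where $\iota$ is the isometry $N_2'^\perp/N_2'\cong N_1'^\perp/N_1'$. The quintuples have weighted mass $(Z^*(v)f,Z^*(u)g)$.

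To find the mass of a fibre, forget $J$ and $J'$. The automorphism group of the underlying triple of vector spaces surjects onto that of the image, with a unipotent kernel $K$. An operator $J$ on the image lifts, by choosing a splitting. Two lifts $J_1,J_2$ are conjugate by the square root of $J_2J_1^{-1}$ in $K$. So the mass is $|K/K^J|^2/|K|=|K|/|K^J|^2$.

In a $J$-stable splitting, the Lie algebra of $K$ is a subspace of $\mathrm{Sym}^2M$. It is the sum of $\mathrm{Sym}^2N_0$ and of tensor products of distinct summands, and $J$ fixes half of each such tensor product. If $\dim N_0=2a$, then $J$ fixes $a(a+1)$ of the $a(2a+1)$ dimensions of $\mathrm{Sym}^2N_0$. The mass is therefore $q^{-a}=Q^{-\ell(N_0)}$. Sum over $N_0$ and $N_3$, using $\sum_Nz^{\ell(N)}/|\Aut N|=\exp\sum z^k/k(R^k-1)$. This gives
$$Z^*(v)Z(u)=\exp\Bigl(\sum_k\frac{1+Q^{-k}}{R^k-1}\frac{(uv)^k}k\Bigr)Z(u)Z^*(v),$$
which is the assertion.
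\end{proof}

Hence $\CV_x=\CH_x\otimes\CC_x$, where $\CC_x$ is the common kernel of the $p_k^*$. By Lemma~\ref{l:class}, $\CC_x=\BC\one$ for $x\ne\pm1$, while $\CC_{\pm1}$ has graded dimension $\prod(1+z^k)$.

\subsection{Vertex Operators}
Let $\rho\in F^\times$ and $v\in M$ satisfy $h(v,v)+\rho\equiv0$. Give $M\oplus\BD_x$ the form $h(z,z')+a\rho\bar a'$ modulo $O$. Then $\Gamma=O(v,1)$ is isotropic, and we put
$$M(v,\rho)=\Gamma^\perp/\Gamma.$$
This hermitian module has order $|M|Q^{4j}$, where $j$ is the valuation of $\rho$. Define
$$S_j[M]=\sum_v[M(v,\rho)],\qquad C^*(u)[M]=\sum_{h(v,v)=0}u^{\ell(Ov)}[(Ov)^\perp/Ov].$$
The first operator depends only on $j$, because units are reduced norms. Counting pairs $v\in N$ gives $Z^*(u)C^*(u)=Z^*(Q^2u)$. Set
$$S(w)=\sum_jS_jw^j,\qquad B(w)=\sum_jB_jw^j=S(w)C^*(1/w)^{-1}.$$
Let $\zeta(u)$ count the left fractional ideals containing $O$ by colength. It equals $1/(1-u)(1-Qu)$ for $x\ne\pm1$ and $1/(1-u)$ for $x=\pm1$.

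\begin{lm}\label{l:S}
\begin{enumerate}
\item $S_j^*=S_{-j}$.
\item $Z^*(u)S(w)=\zeta(uw)S(w)Z^*(Q^2u)$, and likewise for $B(w)$.
\item If $j\ge0$ and $\varpi^jM=0$, then $B_j[M]=[M\oplus\ap j]$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Repeat the construction on $M(v,\rho)$ with $v'=(0,1/\rho)$ and $\rho'=-1/\rho$. The result is the reduction of $M\oplus\BD_x^2$ by $(v,1,0)$ and $f=(0,1/\rho,1)$. The map $z\mapsto z-h(z,v)f$ identifies $M$ with it, and the new marked vector is $-v$. So $(M,v)\mapsto(M(v,\rho),v')$ is an equivalence of groupoids, which proves (1).

(2) The vector $Z^*(u)S_j[M]$ is a sum over isotropic $\Gamma'\supset\Gamma$. Let $N=\Gamma'\cap M$, and let $Oa^{-1}\supset O$ be the projection of $\Gamma'$ to $\BD_x$. Given $\Gamma'$, there are $|N|=Q^{2\ell(N)}$ choices of $v$. The graph $\Gamma'/N$ defines the same construction on $N^\perp/N$ with parameter $\rho/a\bar a$. Summing gives the formula for $S(w)$, and $C^*$ commutes with $Z^*$.

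(3) Take $\rho=\varpi^j$. Let $v$ be isotropic with annihilator $Oa$, and put $l=\ell(Ov)$. We claim that
$$M(v,\rho)\cong(Ov)^\perp/Ov\oplus\ap{j+l}.$$
This is clear for $v=0$. Otherwise choose $z$ with $h(z,v)=-\bar a^{-1}$, and put $f=(z,\bar a^{-1}/\rho)\in\Gamma^\perp$. Then $h(f,f)$ has valuation $-j-l$, and $\rho a\bar af=a(v,1)\in\Gamma$. So $Of\cong\ap{j+l}$ splits off. The module $(Ov)^\perp/Ov$ surjects onto $\Gamma^\perp/(\Gamma+Of)$ and has the same order. Lemma~\ref{l:class} gives the claim.

The claim holds for all larger $j$ as well, and the modules killed by $\varpi^j$ span a $C^*$-stable space. Inverting $C^*$ gives (3).
\end{proof}

Put $\Delta[M]=|M|^{1/2}[M]$, $\eta(w)=S(w/Q)\Delta^{-1}$, and
$$V_+(w)=\exp\sum_k\frac{Q^k-1}kp_kw^k,\qquad V_-(w)=\exp\sum_k\frac{Q^k-1}kp_k^*w^{-k}.$$
Lemma~\ref{l:S} gives $\eta(w)^*=\eta(1/w)$ and $Z^*(u)\eta(w)=\zeta(uw/Q)\eta(w)Z^*(u)$. By Lemma~\ref{l:heis}, $V_+(w)$ satisfies the latter relation too. Hence
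\begin{equation}\label{e:eta}
\eta(w)=V_+(w)\phi(w)V_-(w),
\end{equation}
where $\phi(w)=\sum\phi_jw^j$ commutes with all $p_k$ and $p_k^*$. Moreover $\phi_j^*=\phi_{-j}$, $\phi_0\one=\one$, and $\phi_j\one=0$ for $j<0$. For $x\ne\pm1$ this forces $\phi(w)=1$. Substituting $C^*(u)=Z^*(Q^2u)/Z^*(u)$, we find
\begin{equation}\label{e:B}
B(w)=Y(Qw)\Delta,\qquad Y(w)=\sum_jY_jw^j=V_+(w)\phi(w)V_-(Qw)^{-1}.
\end{equation}

\subsection{Fermions}
Now let $x=\pm1$, so that $Q=q$.

\begin{lm}\label{l:hyp}
If $\Pi^{2j+1}M=0$, then $(B_jB_{j+1}+qB_{j+1}B_j)[M]=(q+1)[M\oplus\hy j]$. If $\Pi^{2j}M=0$, then
\begin{equation}\label{e:quad}
\bigl(B_{j-1}B_{j+1}+q^3B_{j+1}B_{j-1}-(q^3+1)B_j^2\bigr)[M]=0 .
\end{equation}
\end{lm}
\begin{proof}
Every simple submodule $N$ is isotropic, so $p_1^*[M]=\sum_N[N^\perp/N]$. Suppose $M'$ is free over $O/\Pi^r$ and $\Pi^{r-1}M=0$. Extending $\oplus$ bilinearly, we have
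\begin{equation}\label{e:leib}
p_1^*[M\oplus M']=|\mathrm{soc}\,M'|\;p_1^*[M]\oplus[M']+[M]\oplus p_1^*[M'].
\end{equation}
Indeed, a simple submodule not contained in $M'$ is the graph of a map from a simple $N\subset M$ to $M'$. This extends to a map $M\to\Pi M'$. Its graph is nondegenerate, since $\mathrm{soc}\,M'\perp\Pi M'$. Splitting it off shows that the reduction is $N^\perp/N\oplus M'$.

If $M'$ has rank two, a simple submodule corresponds to a line in $M'/\Pi M'$. The reduction has type $(r-1,r-1)$ if this line is isotropic for the leading term of $h$, and type $(r,r-2)$ otherwise. Thus
\begin{gather*}
p_1^*[\ap{j+1}]=[\ap j],\qquad p_1^*[\hy j]=(q^2+1)[\ap j^{2}],\\
p_1^*[\ap{j+1}^{2}]=(q+1)[\hy j]+(q^2-q)[\ap j\oplus\ap{j+1}].
\end{gather*}
Compare \eqref{e:leib} with $p_1^*B_i=q^2B_ip_1^*+B_{i-1}$, which follows from Lemma~\ref{l:S}(2). Taking $M'=\ap{j+1}$ shows that $B_j[M]=[M\oplus\ap j]$ as soon as $\Pi^{2j+1}M=0$. Then $M'=\ap{j+1}^2$ gives the first assertion, and $M'=\hy j$ gives the second.
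\end{proof}

\begin{pro}\label{p:ferm}
We have $\phi_i\phi_j+\phi_j\phi_i=(q^j+q^{-j})\delta_{i+j,0}$.
\end{pro}
\begin{proof}
Let $W(z,w)$ be the symmetrization in $z,w$ of $(q^2z-w)(qw-z)Y(z)Y(w)$. Fix $r$ and consider the span of the $[M]$ with $\Pi^rM=0$, which is stable under the $p_k^*$. By \eqref{e:quad}, the constant term of $(zw)^{-j}W$ kills this space for all large $j$. Also $[p_k^*,W]=q^{-k}(z^k+w^k)W$. So the constant term of $fW$ kills it for every symmetric Laurent polynomial $f$. As $W$ is symmetric, $W=0$.

Moving $V_-(qz)^{-1}$ past $V_+(w)$ produces the factor $(1-w/qz)/(1-w/q^2z)$. Therefore
$$(qz-w)(qw-z)\bigl(\phi(z)\phi(w)+\phi(w)\phi(z)\bigr)=0.$$
For fixed $i+j$ this is a second order recurrence. Its symmetric solutions have the form $\phi_i\phi_j+\phi_j\phi_i=(q^i+q^j)U_{i+j}$.

To determine $U_l$, take $f,g\in\CC_x$ and write $V_+(w)\one=\sum v_rw^r$. Then $\sum(v_r,v_r)z^r=(1-z/q)/(1-z)$. As $j\to\infty$,
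$$q^{-j}(Y_jf,Y_{j-l}g)=q^{-j}\sum_r(v_r,v_r)(\phi_{l-j+r}\phi_{j-r}f,g)\longrightarrow(1+q^{-1})(U_lf,g).$$
On the other hand, for large $j$ we have $Y_j[M]=q^{-j}|M|^{-1/2}[M\oplus\ap j]$. Counting the vectors with $h(v,v)=\varpi^{-j}$ gives
$$|\Aut(M\oplus\ap j)|=|\Aut M|\,|M|\,q^{3j}(1+q^{-1}).$$
So the limit is also $(1+q^{-1})\delta_{l,0}(f,g)$, and $U_l=\delta_{l,0}$.
\end{proof}

The vectors $\phi_{j_1}\cdots\phi_{j_r}\one$ with $j_1>\dots>j_r>0$ are thus orthogonal and nonzero. By the dimension count they form a basis of $\CC_x$. Writing $\phi_j^\pm$ for the operators at $x=\pm1$, we have proved the following.

\begin{thm}\label{t:fock}
The space $\CV=\CH\otimes\CC_1\otimes\CC_{-1}$ is the Fock space for the relations of Lemma~\ref{l:heis} and Proposition~\ref{p:ferm}. The vector $[M]$ is obtained from $\one$ as follows. At each $x$, run through the summands of $M$ in order of increasing exponent. Apply $B_j$ for $\ap j$ and $(B_jB_{j+1}+qB_{j+1}B_j)/(q+1)$ for $\hy j$, where $B(w)$ is given by \eqref{e:B}.
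\end{thm}

\subsection{Transvections}\label{s:trans}
For an irreducible representation $\pi$ of $\Sp_{2N}(\F_q)$, let $q^N\varepsilon(\pi)$ be the scalar by which the sum of the identity and all transvections acts. Define a self-adjoint operator $\CT$ on $\CV$ by $\CT\omega_\pi=\varepsilon(\pi)\omega_\pi$.

\begin{pro}\label{p:T}
The operator $\CT$ is the constant term of
$$\exp\Bigl(\sum_k\frac{q^k-1}ka_kw^k\Bigr)\phi^+(w)\phi^-(w)\exp\Bigl(\sum_k\frac{q^k-1}ka_k^*w^{-k}\Bigr).$$
\end{pro}
\begin{proof}
Fix $b\in\F_q^\times$ and let $t_vz=z+b\ap{z,v}v$. For $v\in M$ there is a unique $\rho\in\F_q(c)$ with $h(v,v)+\rho\equiv0$ and $\rho(\infty)=-2\tau/b$. Form $M(v,\rho)$ globally, with $\Gamma=A(v,1)\subset M\oplus\BD$. We claim that it is the module of the pair $(J,t_vJ't_v^{-1})$.

Let $\BD_-$ be the complement of $A$ consisting of the elements whose coordinates vanish at infinity, and lift $h$ to $\BD_-$. The map $z\mapsto(z,-h(z,v)/\rho)$ is a linear bijection $M\to\Gamma^\perp/\Gamma$. It commutes with $J$, since $J\BD_-=\BD_-$. For $a\in\BD_-$, the polynomial part of $J'a$ is $2\tau(a'+a''J')$, where $a',a''$ are the coefficients of $c^{-1}J$ and $c^{-1}JJ'$ in $a$. For $a=h(z,v)$ these are $-\ap{J'z,v}$ and $\ap{z,v}$. So $J'$ acts by
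$$z\mapsto J'z+b\ap{J'z,v}v-b\ap{z,v}J'v=t_vJ't_v^{-1}z,$$
which proves the claim.

Functions $\rho$ with a given nonzero value at infinity correspond to divisors of degree zero on the affine line. Hence $[M]\mapsto\sum_v[M(v,\rho)]$ is the constant term of $\prod_xS_x(w^{\deg x})$, whatever $b$ is. Averaging over $b$ shows that this operator is $q^{2n}\CT$. It is also $q^{2n}$ times the constant term of $\prod_x\eta_x(w^{\deg x})$, and we apply \eqref{e:eta}.
\end{proof}

\section{Hall Operators and Lusztig Series}\label{s:series}

Let $X'_d=\GL_{2d}(\F_q)/\GL_d(\F_{q^2})$ be the set of all $J$ on $\F_q^{2d}$ with $J^2=\tau$. The degree $d$ part of $\CH$ consists of the invariant kernels on $X'_d$. These are symmetric, so $\BC[X'_d]$ is multiplicity-free; see \cite{BT} for its decomposition. The spherical functions thus grade $\CH$ and $\CV$ orthogonally by weight. A Hall product is the kernel of an operator that factors through a Harish-Chandra induced representation. So weights add under the product and under the action on $\CV$.

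\subsection{Legendre Sums}
Let $\theta\in y$, $d=e(y)k$ and, from now on, $Q=q^d$. Exactly one representation of $\GL_2(\F_Q)$ of weight $\{\theta,\theta^{-1}\}$ has an $\F_{Q^2}^\times$-fixed vector. Its dimension $D_{y,k}$ is $1$ if $y=1$ and $Q(1+t_y^k)$ otherwise. The double cosets of $\F_{Q^2}^\times$ are indexed by $c\in\F_Q$. Their valencies are $v(\pm1)=1$ and $v(c)=Q+1$ otherwise.

Let $L_{\theta,Q}$ be the spherical function, so that $L_{1,Q}=1$. For $\theta\ne1$ write $\theta^Q=\theta^\epsilon$, with $\epsilon=1$ if $\theta=\chi$. Let $T=\{z\in\F_{Q^2}^\times:z^Q=z^\epsilon\}$, let $\chi_T$ be its quadratic character, and define $\theta_T$ by $\theta(u)=\theta_T(u^{1+\epsilon Q})$ on $\F_{Q^2}^\times$. Then \cite{SA,Te}
\begin{equation}\label{e:L}
L_{\theta,Q}(c)=-\frac{\epsilon}{v(c)}\sum_{z\in T}\theta_T(z)\chi_T(z)\chi(z+z^{-1}-2c).
\end{equation}
These functions form an orthogonal basis for the weight $v(c)$, with squared norms $Q(Q-1)/D_{y,k}$, and Frobenius permutes them. It follows that the $\bp_{y,k}$ of degree $d$ are an orthogonal basis of the span of the $p_d[c]$. So they freely generate $\CH$. Lemma~\ref{l:heis} gives, on $\CV$,
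\begin{equation}\label{e:norm}
[\bp_{y,k}^*,\bp_{y',k'}]=\delta_{yy'}\delta_{kk'}\,k/D_{y,k}.
\end{equation}

\begin{pro}\label{p:weight}
The element $\bp_{y,k}\in\CH$ has weight $ky$.
\end{pro}
\begin{proof}
The series $\exp\sum a_k/k$ is the constant function, which settles $y=1$. The case $d=1$ holds by definition. Assume $y\ne1$ and $d\ge2$.

\emph{Step 1. Some element of weight $ky$ agrees with $\bp_{y,k}$ on the modules supported away from $\pm1$.}
Over $\overline\F_q$, let $\mathbf X$ be the conjugacy class of $J$ in $\GL_{2d}$. Consider the triples $(J,J',V_\bullet)$ in which $V_\bullet$ is a complete flag, each $V_{2i}$ is stable under $J$ and $J'$, and both have trace zero on each plane $V_{2i+2}/V_{2i}$. They form a smooth variety, proper over $\mathbf X^2$.

Let $j_i,j_i'$ be the lower left entries of $J,J'$ on the $i$-th plane. Their zeros form a divisor with normal crossings. On its complement take the Kummer sheaf $\bigotimes_{i=0}^{d-1}\mathcal L_{\theta^{q^i}}(j_i'/j_i)$. Its monodromy about each component is nontrivial, so its extension by zero $\mathcal E$ is an intersection complex. By the decomposition theorem, the direct image $K$ of $\mathcal E$ on $\mathbf X^2$ is semisimple.

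Let $\mathbf U\subset\mathbf X^2$ be the locus where $c$ has no eigenvalue $\pm1$. There $z=j_i'/j_i$ makes the lines of the $i$-th plane a double cover of $\mathbb P^1$, defined by a square root of $(J'-zJ)^2=\tau(z^2-2cz+1)$. Integrating over these lines gives a local system $\mathcal F_i$ on $\mathbb A^1\smallsetminus\{\pm1\}$ with fibres
$$H^1_c\bigl(\mathbb G_m,\mathcal L_{\theta^{q^i}}(z)\otimes\mathcal L_\chi(z^2-2cz+1)\bigr).$$
Over $\mathbf U$ the algebra $A$ is Azumaya. So the variety of composition series is, locally in the smooth topology, the Grothendieck--Springer map of $\mathfrak{gl}_d$, which is small. Hence $K|_{\mathbf U}$ is, up to shift, the intermediate extension of the direct image of $\boxtimes\mathcal F_i$ under the $S_d$-covering of the regular semisimple locus, as in \cite{La}.

The sum \eqref{e:L} defines a model of $\mathcal F_0$ over $\F_Q$. Permuting the factors cyclically then gives $K|_{\mathbf U}$ a Weil structure over $\F_q$. Its trace is computed as in \cite[Theorem 8.5]{Lu85}. The orderings of the eigenvalues fixed by the twisted Frobenius correspond to elements $c\in\F_Q$. Each contributes the trace on $\mathcal F_0$ times the trace on the cohomology of a Springer fibre, which is the Green polynomial $p_d[c]$. So the trace is a nonzero constant times $\bp_{y,k}|_{\mathbf U}$. Let $f$ be the trace function of the intermediate extension to $\mathbf X^2$, which is geometrically a direct summand of $K$.

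Each Deligne--Lusztig character of $\GL_{2d}(\F_q)$ is, up to sign, a trace function of the complex induced from a Kummer sheaf $\mathcal L'$ on a maximal torus \cite{Lu90b,Sh}. Its convolution with $f$, at $(J,J')$, is therefore a trace on a summand of
$$H^*_c\bigl(\{(g,B,V_\bullet):g\in B\},\ \mathcal L'(g)\otimes\mathcal E(J,gJ'g^{-1},V_\bullet)\bigr),$$
where $B$ runs over the Borel subgroups and $\mathcal E$ is extended by zero. Fix $B$ and $V_\bullet$. A maximal torus of $B$ stabilizing $V_\bullet$ acts freely on $g$ from the left. The sheaf transforms by the product of $\mathcal L'$ with a conjugate of $\boxtimes(\mathcal L_{\theta^{-q^i}}\boxtimes\mathcal L_{\theta^{q^i}})$. This product is nontrivial unless $\mathcal L'$ has weight $ky$, and when it is nontrivial the cohomology vanishes. Since Deligne--Lusztig characters span the class functions, $f$ has weight $ky$.

\emph{Step 2. Projection to the primitive elements.}
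The span of the $p_d[c]$ is the orthogonal complement of the products. So projection onto it preserves weights, and it commutes with setting all $p_l(\pm1)$ equal to zero. We obtain an element of weight $ky$ of the form
$$\tilde\bp=\bp_{y,k}+x_+p_d[1]+x_-p_d[-1],\qquad x_\pm\in\BC.$$

\emph{Step 3. The values at $\pm1$.}
Fix a nontrivial additive character $\psi$. Let $\mathsf g(\vartheta)$ be minus the Gauss sum of $\vartheta$ over its field of definition. For a weight $s$ let $\gamma(s)=\prod\mathsf g(\vartheta\chi)$, the product being over the Frobenius orbits in $s$. By Kondo's theorem \cite{Ko}, the class function $\chi(\det g)\psi(\tr g)$ acts in weight $s$ by $q^{d(2d-1)}\gamma(s)$.

Its kernel at $(J,J')$ is its sum over the $g$ with $gJ=J'g$. Put $u=(\tau+JJ')/2\tau$. For such $g$ the product $ug$ commutes with $J$, and $\tr ug=\tr g$. The kernel is thus a Gauss sum for $\GL_d(\F_{q^2})$, equal to
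$$(-1)^dq^{d(d-1)}(\chi(-1)q)^d\,\chi(\det u),\qquad \chi(0)=0.$$
As $u$ has reduced norm $(1+c)/2$,
$$\chi(\det u)=\exp\sum_l\frac1l\sum_{c\in\F_{q^l}}\chi\Bigl(\frac{1+c}2\Bigr)p_l[c].$$
The series $\mathsf m=\exp(-\sum p_l[1]/l)$ is, in degree $d$, the identity kernel times $(-1)^dq^{d(d-1)}$. So the weight $s$ component of $\chi(\det u)$ is $\chi(-1)^d\gamma(s)$ times that of $\mathsf m$. This scalar is multiplicative in $s$, so the same holds for the logarithms. Consequently, if $\sum\varphi(c)p_d[c]$ has weight $ky$, then
\begin{equation}\label{e:kondo}
\sum_{c\in\F_Q}v(c)\chi\Bigl(\frac{1+c}2\Bigr)\varphi(c)=-\chi(-1)^d\gamma(ky)\varphi(1).
\end{equation}

By the Hasse--Davenport relation, the same argument for $\GL_2(\F_Q)$ shows that $\varphi=L_{\theta,Q}$ satisfies \eqref{e:kondo}. Hence $(1+\chi(-1)^d\gamma(ky))x_+=0$. If $y\ne\chi$, then $|\gamma(ky)|=Q$, so $x_+=0$. The symmetry $J'\mapsto-J'$ preserves weights, and $L_{\theta,Q}$ is even or odd, so $x_-=0$ as well.

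Finally let $y=\chi$. Then $\tilde\bp$ is orthogonal to the other basis vectors $\bp_{y',k'}$, whose weights are now known. So it is a multiple of $\bp_{\chi,d}$. The multiple is nonzero, because $\sum_{c\ne\pm1}v(c)L_{\chi,Q}(c)^2=Q-3>0$.
\end{proof}

\subsection{Generic Representations}
Let $\sigma_k=\sigma_k(y)$ be the generic irreducible representation of $\GL_{2ek}(\F_q)$ of weight $ky$.

\begin{pro}\label{p:gen}
Let $y\ne1$. Then $\sigma_k$ occurs in $\BC[X'_{ek}]$. Its spherical function is proportional to the $k$-th elementary symmetric function with power sums $(1+t_y^l)\bp_{y,l}$, $l\ge1$.
\end{pro}
\begin{proof}
The representation $\sigma_1$ is cuspidal for unitary $y$. It is $\rho\times\rho^\vee$ with $\rho$ cuspidal for linear $y$, and it is $\chi\otimes\mathrm{St}$ for $y=\chi$. By Proposition~\ref{p:weight} it occurs in $\BC[X'_e]$, and its projector $E_1$ is a multiple of $\bp_{y,1}$.

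Realize $\sigma_1\times\dots\times\sigma_1$ on functions of a flag $W_\bullet$ with $k$ steps of dimension $2e$ and of operators $J$ on the steps. Define $If(J)=\sum f(W_\bullet,\mathrm{gr}\,J)$, summed over the $J$-stable flags. The Hall power $E_1^k$ is the kernel of $II^*$.

The entry of $I^*I$ at two flags is a sum over the $J$ stabilizing both. Since $E_1$ is orthogonal to products, a function in $\sigma_1$ has sum zero over the $J$ that induce given operators on a proper nonzero subspace and on its quotient. So the entry vanishes if one flag cuts a step of the other properly. Otherwise the flags are in a relative position $w\in S_k$, and the number of $J$ with given $\mathrm{gr}\,J$ is $q^{e^2k(k-1)-2e^2\ell(w)}$. Thus
$$I^*I=q^{e^2k(k-1)}\sum_{w\in S_k}T_w,$$
where $T_w$ is the standard intertwining operator divided by $q^{2e^2\ell(w)}$. The generic constituent $\sigma_k$ has multiplicity one. Each simple reflection acts on it by the same scalar $t$ as for $k=2$.

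For cuspidal representations $\rho,\rho'$ of $\GL_N(\F_q)$, let $T$ be the intertwining operator divided by $q^{N^2/2}$. It satisfies $T^2=1$ if $\rho\not\cong\rho'$, and $T^2=1+\rho(-1)(q^{N/2}-q^{-N/2})T$ if $\rho=\rho'$ \cite[Ch.~1]{Ho}. In the second case $T$ has trace zero, so it acts on the larger, generic, constituent by $-\rho(-1)q^{-N/2}$. For unitary $y$ this gives $t=-q^{-e}$. For linear $y$ the transposition is a product of four such operators, two with equal factors and two mutually inverse, so $t=q^{-e}$. For $y=\chi$ all four have equal factors, so $t=q^{-2}$. In every case
\begin{equation}\label{e:t}
(1-q^{-2el})/(1-t^l)=1+t_y^l .
\end{equation}

So $\sigma_k$ occurs, and $E_1^k$ acts on it by $q^{e^2k(k-1)}\prod_{i\le k}(1-t^i)/(1-t)\ne0$. This scalar also equals $|\GL_{ek}(\F_{q^2})|\,(E_1^k,\omega_{\sigma_k})$. Let $E_k$ be the multiple of $\omega_{\sigma_k}$ with $(E_k,E_1^k)=1$. A product containing a generic representation has generic factors. So the coproduct of $E_k$ is a combination of the $E_i\otimes E_{k-i}$, and pairing with $E_1^i\otimes E_1^{k-i}$ shows that all coefficients are $1$. Therefore $\log\sum E_k$ is primitive, and equals $\sum x_l\bp_{y,l}/l$ for some scalars $x_l$.

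Apply the algebra homomorphism $(\,\cdot\,,\mathsf m)$. It sends $\bp_{y,l}$ to $-1/(q^{2el}-1)$. By the eigenvalue just computed, it sends $E_k$ to $C^k/\prod_{i\le k}(1-t^i)$ for a constant $C\ne0$. Euler's identity and \eqref{e:t} give $x_l=-(Cq^{2e})^l(1+t_y^l)$, as required.
\end{proof}

\section{Spherical Functions}\label{s:sph}

\subsection{Generalized Macdonald Functions}\label{s:gm}
On symmetric functions with power sums $z_k$, put
$$\xi(w)=\exp\Bigl(\sum_k\frac{1-q^{-k}}kz_kw^k\Bigr)\exp\Bigl(\sum_k(q^{2k}-1)\frac{\partial}{\partial z_k}w^{-k}\Bigr).$$
Its constant term $\xi_0$ has the eigenfunctions $P_\alpha=P_\alpha(z_k;q^2,q)$ \cite{FHH}, with eigenvalues
$$\varepsilon_\alpha=(q-1)\sum_{i\ge1}q^{2\alpha_i-i}=1+(1-q^{-1})(q^2-1)\sum_{\square\in\alpha}q_\square,\qquad q_{(i,j)}=q^{2j-i-1}.$$
As $q\ge3$, the number $\varepsilon_\alpha$ determines $\alpha$. Let $\xi'$ be the same operator in a second set of power sums $z'_k$. For $u<0$ let $\mathcal D_u$ be the constant term of
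$$u\,\xi(w)+\exp\Bigl(\sum_k\frac{(1-q^{-k})^2}kz_kw^k\Bigr)\xi'(w).$$

The lowering modes of $\xi$ are multiples of $[\partial/\partial z_k,\xi_0]$. Hence $\mathcal D_u$ sends $P_\alpha\otimes P_\beta$ to $u\varepsilon_\alpha+\varepsilon_\beta$ times itself, plus terms $P_\gamma\otimes P_\delta$ with $\gamma\supsetneq\alpha$ and $\delta\subsetneq\beta$. These terms have strictly smaller diagonal entries. So there is a unique eigenvector $P_{\alpha,\beta}(z_k,z_k';u)$ equal to $P_\alpha\otimes P_\beta$ plus such terms. Its coefficients are rational in $u$ and regular for $u<0$. We call $|\alpha|+|\beta|$ its \emph{level}.

Put $z=z_1+z_1'$. The full Pieri rule for $z$ is in \cite{BCS}; we need only the following.

\begin{lm}\label{l:pieri}
Let $\nu'$ be obtained from $\nu=(\alpha,\beta)$ by adding a box. Suppose that the box is added to $\beta$, or that $\beta=\emptyset$. Then $P_{\nu'}$ occurs in $zP_\nu$. Moreover, $z$ and $\mathcal D_u$ generate the whole space from $1$.
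\end{lm}
\begin{proof}
Write $z_1P_\alpha=\sum\psi_\square P_{\alpha+\square}$; all $\psi_\square$ are nonzero \cite[VI.6]{Mac}. Modulo terms with larger first partition, this rule in the second variables proves the first case. For the second, solving for $P_{\alpha,(1)}$ gives
$$zP_{\alpha,\emptyset}=P_{\alpha,(1)}+\sum_\square\psi_\square\frac{q^{-1}-uq_\square}{1-uq_\square}P_{\alpha+\square,\emptyset}.$$
The eigenvalues attached to the different $\nu'$ are distinct. So, by induction on the level, we generate first the $P_{\alpha,\emptyset}$, and then the $P_\alpha\otimes P_\beta$ in order of decreasing $|\alpha|$.
\end{proof}

\subsection{Unipotent Representations}
By Proposition~\ref{p:weight}, the unipotent spherical functions are killed by the $\bp_{y,k}^*$ with $y\ne1$. So they lie in $\CU=\BC[a_1,a_2,\dots]\otimes\CC_1\otimes\CC_{-1}$. By \eqref{e:unipcount} they span it.

\begin{lm}\label{l:bos}
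The space $\CU$ is a free $\BC[a_k,b_k]$-module with basis $\Phi_m$, $m\in2\BZ$. Put $z_k=a_k+b_k$ and $z'_k=q^{-k}a_k-b_k$. On the summand generated by $\Phi_m$,
$$\CT=\frac{q^{-m}}{1-q}\,\mathcal D_u,\qquad u=-q^{2m+1}.$$
\end{lm}
\begin{proof}
Let $s_j=(\phi_j^++\phi_j^-)/2$ and $r_j=(\phi_j^+-\phi_j^-)/2$. On two copies of $\CC_1\otimes\CC_{-1}$ put
$$\psi_j=\frac2{q^j+q^{-j}}\begin{pmatrix}0&s_j\\ r_j&0\end{pmatrix},\qquad\psi_j^\dagger=\begin{pmatrix}0&r_j\\ s_j&0\end{pmatrix}.$$
By Proposition~\ref{p:ferm} these are charged free fermions: $\psi_i\psi_j^\dagger+\psi_j^\dagger\psi_i=\delta_{i+j,0}$, and the other anticommutators vanish. The vector $\one$ of the first copy is killed by $\psi_j$ for $j\le0$ and by $\psi_j^\dagger$ for $j<0$. Comparing dimensions, the two copies form the Fock space, and the first is its part of even charge. The lowest vector of charge $m$ is proportional to $\Phi_m$, and $b_k=\sum_j\psi_j\psi^\dagger_{k-j}$.

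The boson--fermion correspondence \cite[Lecture 5]{KR} gives the first assertion. In charge $m$ it also gives
\begin{gather*}
{:}\psi(v)\psi^\dagger(w){:}=\frac{(v/w)^m\,\Gamma(v,w)-1}{1-w/v},\\
\Gamma(v,w)=\exp\Bigl(\sum_k\frac{v^k-w^k}kb_k\Bigr)\exp\Bigl(-\sum_k(v^{-k}-w^{-k})\frac\partial{\partial b_k}\Bigr).
\end{gather*}
On the first copy, $\phi^+(w)\phi^-(w)=1+{:}(\psi(qw)+\psi(w/q))\psi^\dagger(w){:}$, the constant being fixed by the vacuum expectation. Hence
$$\phi^+(w)\phi^-(w)=\frac{q^{m+1}\Gamma(qw,w)-q^{-m}\Gamma(w/q,w)}{q-1}.$$
By \eqref{e:norm}, $a_k^*=k\,\partial/\partial a_k$. Insert these formulas in Proposition~\ref{p:T} and replace $w$ by $w/q$. In the variables $z_k,z'_k$ the two terms become the two terms defining $\mathcal D_u$.
\end{proof}

\begin{lm}\label{l:jm}
For each $m$ there is a constant $C_m$ with the following property. Adding a box $\square$ to $\beta$ changes $\varepsilon(\rho(m,\alpha,\beta))$ by $C_mq_\square$, and adding it to $\alpha$ changes it by $-q^{2m+1}C_mq_\square$.
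\end{lm}
\begin{proof}
Let $\Sigma_N$ be the sum of the identity and the transvections of $\Sp_{2N}(\F_q)$. Realize $1\rtimes\rho$ as a direct sum over the lines $l$. Separating the transvections along lines in $l^\perp$ from the others gives
$$\Sigma_N=q\Sigma_{N-1}+(q-1)T,$$
where $T$ is the standard intertwining operator, a sum over the lines not orthogonal to $l$.

The Hecke algebra of the Harish-Chandra series has type $B_r$, with $r=N-m(m+1)$. In it $T$ is the Jucys--Murphy element $T_{r-1}\cdots T_1T_0T_1\cdots T_{r-1}$. The eigenvalues $x_1,x_2$ of $T_0$, attached to the two rows of the symbol, have ratio $-q^{2m+1}$ \cite[Ch.~13]{Ca}. When a box $(i,j)$ is added to the $l$-th partition, $T$ acts by $q^{r-1+j-i}x_l$. Now sum over the two boxes that $\square$ contributes to $2\alpha$ or $2\beta$.
\end{proof}

\begin{pro}\label{p:unip}
The spherical function of $\rho(m,\alpha,\beta)$ is proportional to $P_{\alpha,\beta}(z_k,z'_k;-q^{2m+1})\Phi_m$.
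\end{pro}
\begin{proof}
Denote it by $\omega_{m,\nu}$, where $\nu=(\alpha,\beta)$. The operator $z=(1+q^{-1})a_1$ belongs to the trivial representation of $\GL_2(\F_q)$. By the branching rule and Lemma~\ref{l:zh},
\begin{equation}\label{e:branch}
z\,\omega_{m,\nu}\in\sum_\square\BC\,\omega_{m,\nu+\square}.
\end{equation}

Both $\omega_{m,\emptyset,\emptyset}$ and $\Phi_m$ are eigenvectors of $\CT$ killed by $a_1^*$. By Lemmas~\ref{l:pieri} and \ref{l:bos}, they are orthogonal to all vectors of positive level in all summands of $\CU$. In degree $m(m+1)/2$ those vectors span a hyperplane. This proves the assertion at level $0$.

The vector $z\Phi_m$ has two nonzero eigencomponents, which by \eqref{e:branch} give the two spherical functions of level $1$. Their eigenvalues differ from that of $\Phi_m$ by amounts in the ratio $u\neq\pm1$. Lemma~\ref{l:jm} identifies their labels and determines $C_m$. It follows that $\omega_{m,\nu}$ and $P_\nu\Phi_m$ have the same eigenvalue for every $\nu$.

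Assume the assertion at level $N-1$ for all $m$, and let $\nu$ have level $N-1$. For all but finitely many $m$, the eigenvalues of $\mathcal D_u$ at level $N$ are distinct. For these $m$, \eqref{e:branch} shows that $zP_\nu$ is a combination of the $P_{\nu+\square}$. The coefficients are rational in $u$, so this holds for all $u<0$.

For any $m$, now compare the eigencomponents of $zP_\nu\Phi_m$ with \eqref{e:branch}. If $P_{\nu+\square}$ occurs, then $P_{\nu+\square}\Phi_m$ is proportional to $\omega_{m,\nu+\square}$. By Lemma~\ref{l:pieri}, every pair of level $N$ is reached in this way.
\end{proof}

\subsection{The General Case}
\begin{proof}[Proof of Theorem~\ref{t:main}]
The first assertion is Corollary~\ref{c:count}. Fix $\rho=\rho(m,\alpha,\beta)$ and the sizes $k_y$. Order the families $\lambda=(\lambda_y)$ componentwise, and write $\omega_\lambda$ for the corresponding spherical functions. Regard symmetric functions as operators through the power sums $(1+t_y^k)\bp_{y,k}$, and put
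$$f_\lambda=\prod_{y\ne1}e_{\lambda_y'}\cdot\omega_\rho ,$$
where $e_{\lambda'}$ is the usual product of elementary symmetric functions. By Proposition~\ref{p:gen}, $f_\lambda$ is a combination of spherical functions of constituents of $\bigl(\times_{y,i}\,\sigma_{\lambda'_{y,i}}(y)\bigr)\rtimes\rho$.

Under Jordan decomposition the factor $\rho$ is unchanged, and each $\sigma_k(y)$ acts by Pieri's rule.
\begin{itemize}
\item For linear $y$ it adds two vertical strips of size $k$ to a partition.
\item For unitary $y$ it adds a vertical strip to each component of a bipartition, with total size $k$. The bipartition of $2\mu$ is its $2$-quotient $(\mu_1,\mu_3,\dots;\mu_2,\mu_4,\dots)$.
\item For $y=\chi$ it does the same with total size $2k$, and the bipartition to be reached is $(\mu,\mu)$.
\end{itemize}
After $j$ steps the diagram lies in the first $j$ columns, or the first $2j$ for linear $y$. Counting boxes shows that $\omega_\mu$ occurs in $f_\lambda$ only if $\mu\le\lambda$.

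The $f_\mu$ are linearly independent. So the $f_\mu$ and the $\omega_\mu$ with $\mu\le\lambda$ span the same space, and $\omega_\lambda$ spans the line in it orthogonal to the $f_\mu$ with $\mu<\lambda$. The $\bp_{y,k}^*$ kill $\omega_\rho$. By \eqref{e:norm}, the scalar product is therefore the multiplicative one in which the $k$-th power sum has squared norm
$$kq^{-ek}(1+t_y^k)=kq^{-ek}\,\frac{1-t_y^{2k}}{1-t_y^k}.$$
Up to a factor depending only on the degree, this is Macdonald's scalar product with parameters $(t_y^2,t_y)$. By \cite[VI.4]{Mac}, $\omega_\lambda$ is proportional to $\prod P_{\lambda_y}\cdot\omega_\rho$. Proposition~\ref{p:unip} and $\omega_\lambda(1)=1$ complete the proof.
\end{proof}

\begin{ex}
Let $G=\Sp_4(\F_q)$. At $x=\pm1$ one has $\phi_1\one=(q^2+1)(\delta_{\ap1}+(1-q)\delta_{\hy0})$, and $b_1\one=(\phi_1^++\phi_1^-)\one/(q+q^{-1})$. Theorem~\ref{t:main} gives the following table, in which $L=L_{\theta,q}$ and $\Omega$ is shown up to a scalar.
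$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc}
\pi&\Omega&\hy0\text{ at }\pm1&\ap1\text{ at }\pm1&c\ne\pm1\\\hline
\rho(0,(1),\emptyset)&(a_1+b_1)\one&1&1&1\\
\rho(0,\emptyset,(1))&(2qa_1-(q^2+1)b_1)\one&1&\frac{1-q}{q^2+1}&\frac2{q^2+1}\\
\rho(-2,\emptyset,\emptyset)=\theta_{10}&(\phi_1^+-\phi_1^-)\one&\pm1&\pm\frac1{1-q}&0\\
y\ne1,\ e(y)=1&\bp_{y,1}\one&L(\pm1)&\frac{L(\pm1)}{q^2+1}&\frac{(q+1)L(c)}{q^2+1}
\end{array}$$
\end{ex}

\begin{ex}
Let $G=\Sp_{12}(\F_q)$. The vector $\Phi_2=(\phi_2^++\phi_2^-)(\phi_1^+-\phi_1^-)\one$ has squared norm $4(q+q^{-1})(q^2+q^{-2})$. Evaluating \eqref{e:eta} at the identity coset gives
$$\Phi_2(1)=-\frac{q^2(q-1)(q^8-1)(q^{12}-1)}{(q+1)(q^3+1)}.$$
The orthogonality relation $\dim\pi=|G|/\bigl(|H|^2(\omega_\pi,\omega_\pi)\bigr)$ then yields
$$\frac{q^7\prod_{i=1}^6(q^{2i}-1)}{4(q+1)^4(q^2+1)^3(q^3+1)^2(q^4+1)},$$
which is Lusztig's degree for the unipotent cuspidal representation.
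\end{ex}

\end{document}
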